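\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[round,authoryear]{natbib}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\dK}{d_{\mathrm K}}
\newcommand{\dhat}{\widehat d}
\newcommand{\Hn}{\mathcal H_n}
\newcommand{\convd}{\Rightarrow}
\newcommand{\rise}[2]{#1^{\overline{#2}}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\title{The Law of the Hill Estimator at Every Rank\\
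in Linear Preferential Attachment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We determine the distribution of the Hill estimator computed from the $k$
largest degrees of a linear preferential attachment graph with $n$
vertices. For all $1\le k<n$, it lies within Kolmogorov distance
$C/\sqrt k$ of an explicit function of two normal variables. Earlier limit
laws require $k=O(n^{2/(p+2)})$, where $p$ is the tail exponent. Above this
scale, an intermediate sequence of ranks gives either a normal limit with a
new variance and an oscillating center, or a two-point limit. We deduce
that the known sufficient condition for the central limit theorem is also
necessary, except at finitely many values of the attachment offset, and
that exceptional values exist. We also find the leading error in that
theorem, which contains a term of order $(\log k)/\sqrt k$. Finally, a
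modified Hill estimator satisfies the central limit theorem along every
intermediate sequence. The proof reveals the degrees from the youngest
vertex to the oldest and establishes a weighted local limit theorem for the
resulting Markov chain.
\end{abstract}

\section{Introduction}\label{sec:intro}
In the preferential attachment model of \citet{barabasi}, vertices arrive
one at a time and tend to link to vertices that already have many
neighbors. If each arrival brings $m$ edges and a vertex of degree $d$ has
weight $d+\delta$, the limiting degree law has a power tail with exponent
$p=2+\delta/m$. The estimator of \citet{hill} estimates $\alpha=1/p$ from
the $k$ largest degrees. In practice it is plotted over all ranks $k$, so
its distribution is of interest over the whole range.

\citet{wangresnick} showed that the estimator is consistent when $m=1$.
\citet{wanga} proved, for all $m\ge1$ and $\delta>-m$, that it is
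asymptotically normal with center $\alpha$ and an explicit variance
$V<\alpha^2$, provided that $k\to\infty$ and
\begin{equation}\label{eq:rate}
 \sqrt k\,(k/n)^\alpha\longrightarrow0,
 \qquad\text{that is,}\qquad k=o(n^{2/(p+2)}).
\end{equation}
That theorem has no error bound, and the paper leaves open whether
\eqref{eq:rate} is necessary.

\citet{wangb} reached the critical scale $k\asymp n^{2/(p+2)}$ in a study
of minimum-distance threshold selection. That paper finds the subsequential
limits of the estimator at this scale, and gives bias corrections that
restore normality there. It also computes the limiting covariance of the
tail counts. For centered sums of a fixed smooth, compactly supported
function of the scaled degrees, it bounds the Kolmogorov distance to the
normal law by $C\{k^{-\eta}+(k/n)^\eta\}$ for some $\eta>0$.

For rounded independent Pareto observations, \citet{matsui} studied the
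oscillation of the Hill estimator in $k$ and gave bounds on $k$ under which
it remains asymptotically normal. For preferential attachment,
\citet{resnicksam} and \citet{baldassarri} proved central limit theorems
for the counts of finitely many fixed degrees.

We remove every restriction on $k$ and give an error bound.
Theorem~\ref{thm:main} approximates the law of the Hill estimator within
$C/\sqrt k$, uniformly over $1\le k<n$. This is the order of the
Berry--Esseen bound for an exact Pareto sample.
Corollary~\ref{cor:limits} lists the limit laws along intermediate
sequences, including two new regimes above the critical scale.
Corollary~\ref{cor:necessary} settles the necessity of~\eqref{eq:rate}, and
Corollary~\ref{cor:error} gives the leading error under~\eqref{eq:rate}.
Theorem~\ref{thm:modified} gives an estimator with the limit $N(0,V)$ under
the sole assumptions $k\to\infty$ and $k/n\to0$.

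The proof starts from the nested P\'olya urns of \citet{berger} and
\citet{pekoz}. They make the total weight of the $s$ oldest vertices a
Markov chain as $s$ decreases. We estimate characteristic functions of
additive functionals of this chain by Lindeberg's method. Their decay comes
from conditioning on alternate states, a classical device for local limit
theorems \citep[see, e.g.,][]{dobrushin}. The random threshold is then
handled by an exact summation by parts. It is never linearized, and this is
why no condition on $k$ appears.

The results are stated in Section~\ref{sec:model} and proved in
Section~\ref{sec:proof}. Section~\ref{sec:discussion} comments on their
scope. Appendix~\ref{sec:urn} contains the urn estimates, and
Appendix~\ref{sec:values} compares the two limiting variances.

\section{Model and results}\label{sec:model}
\subsection{Sequential attachment}
We use the model of \citet{wanga}. Fix an integer $m\ge1$ and $\delta>-m$,
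and put
\[
 p=2+\frac\delta m,\qquad \alpha=\frac1p,\qquad r=m+\delta,\qquad
 \beta^p=\frac{\Gamma(r+p)}{\Gamma(r)},\qquad w_s=mps-2m.
\]
Note that $mp=m+r$. The graph at time $2$ consists of two vertices with $m$
edges between them. Vertex $t\ge3$ adds $m$ edges one after another. The
$i$th of them goes to a vertex $v<t$ of current degree $d$ with probability
$(d+\delta)/(w_{t-1}+i-1)$. Thus $w_s$ is the total weight at time $s$.

Let $D_v$ be the degree of $v$ at time $n$, with order statistics
$D_{(1)}\ge\dots\ge D_{(n)}$. For $d\ge m$, put
\[
 \iota_d(j)=\one\{j>d\},\qquad \ell_d(j)=\log_+(j/d),\qquad
 N_d=\sum_{v\le n}\iota_d(D_v),\qquad L_d=\sum_{v\le n}\ell_d(D_v).
\]
From now on $d$ is an integer. The Hill estimator at rank $1\le k<n$ is
\begin{equation}\label{eq:hill}
 \widehat\alpha_n(k)=\frac1k\sum_{j=1}^k\log\frac{D_{(j)}}{D_{(k+1)}}
 =\frac{L_{\dhat}}k,\qquad
 \dhat=D_{(k+1)}=\min\{d\ge m:N_d\le k\}.
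\end{equation}

Let $Y(\tau)$ be the pure-birth process that starts at $m$ and leaves state
$j$ at rate $j+\delta$. Let $T$ be an independent exponential variable of
rate $p$. Then $\mathsf D=Y(T)$ has the limiting degree law:
\[
 \PP(\mathsf D>d)=\bar\pi_d,\qquad
 \bar\pi_x=\beta^p\frac{\Gamma(x+1+\delta)}{\Gamma(x+1+\delta+p)}
 \quad(x\ge m-1).
\]
Put $K_x=n\bar\pi_x$ and $M_d=n\,\E\ell_d(\mathsf D)$. By
\citet[Appendix~B.2]{wanga},
\begin{equation}\label{eq:B}
 \frac{M_d}{K_d}=\alpha+\frac Bd+O(d^{-2}),\qquad
 B=\frac{\delta+p+1/2}{p+1}.
\end{equation}
We write $\dK$ for the Kolmogorov distance between laws. Unless stated
otherwise, the positive constants $c,C$, and those implicit in $O(\cdot)$
and $\asymp$, depend only on $m$ and $\delta$.

\subsection{The uniform approximation}
With $F_f(\tau)=\E f(Y(\tau))$, define the bilinear form
\begin{equation}\label{eq:Sigma}
 \Sigma(f,g)=\Cov\{f(\mathsf D),g(\mathsf D)\}
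       -(1+1/m)\Cov\{F_f(T),F_g(T)\}.
\end{equation}
Let $\Sigma_d$ be its $2\times2$ matrix on $(\ell_d,\iota_d)$. This matrix
is positive definite by Lemma~\ref{lem:cov}.

Given $n$ and $k$, let $d_0\ge m$ be an integer minimizing $|K_d-k|$. Let
$(\mathcal L,\mathcal N)$ be centered normal with covariance
$n\Sigma_{d_0}$, and put
\begin{equation}\label{eq:star}
 N_d^*=K_d+\mathcal N,\qquad
 L_d^*=M_d+\kappa\log k+\mathcal L-\mathcal N\log(d/d_0),\qquad
 \kappa=\frac{3m+1}{2mp^2}.
\end{equation}
As in~\eqref{eq:hill}, let $d^*=\min\{d\ge m:N_d^*\le k\}$, with $d^*=d_0$
if the set is empty.

\begin{theorem}\label{thm:main}
For every $m\ge1$ and $\delta>-m$ there is a constant $C$ such that, for
all integers $1\le k<n$,
\[
 \dK\bigl(\widehat\alpha_n(k),\,L^*_{d^*}/k\bigr)\le\frac C{\sqrt k}.
\]
The right side cannot be replaced by $o(k^{-1/2})$.
\end{theorem}

\subsection{Limit laws and the rate condition}
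A sequence $k=k_n$ is \emph{intermediate} if $k\to\infty$ and $k/n\to0$.
Let $x_n$ solve $K_{x_n}=k$, and put
\[
 a_n=\beta(n/k)^\alpha,\qquad \lambda_n=\frac{\sqrt k}{a_n},\qquad
 z_n=\frac{k-K_{d_0}}{\sqrt k},\qquad
 \Hn=\sqrt k\{\widehat\alpha_n(k)-\alpha\}.
\]
Then $x_n=a_n+O(1)$ and $|z_n|\le C\lambda_n$, and \eqref{eq:rate} says
that $\lambda_n\to0$. For independent Gamma variables $G_r,G_{r+p}$ with
the indicated shapes and scale one, let $R=p\log(G_r/G_{r+p})$. Define
\begin{equation}\label{eq:V}
 V=\alpha^2\{1-2(1+1/m)\PP(R>0)\},\qquad
 V_+=2V-2\alpha^2(1+1/m)\,\E R_+ .
\end{equation}
The first of these is the variance found by \citet{wanga}. Let $(W,U)$ be
centered normal with $\Var W=V_+$, $\Var U=V$ and $\Cov(W,U)=V_+/2$. This
law is nondegenerate by Lemma~\ref{lem:cov}, and $W-U\sim N(0,V)$.

\begin{corollary}\label{cor:limits}
Let $k$ be intermediate.
\begin{enumerate}
\item[(i)] If $\lambda_n\to0$, then $\Hn\convd N(0,V)$.
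\item[(ii)] If $\lambda_n\to\lambda\in(0,\infty)$ and
$x_n-\lfloor x_n\rfloor\to\vartheta$, then
$\Hn\convd W+\lambda(B+\vartheta-\lceil\vartheta+U/\lambda\rceil)$.
This limit is never normal.
\item[(iii)] If $|z_n|\to\infty$, then
$\sqrt k\{\widehat\alpha_n(k)-M_{\lceil x_n\rceil}/k\}\convd N(0,V_+)$.
The center equals $\alpha+(B+x_n-\lceil x_n\rceil)/a_n+O(a_n^{-2})$.
\item[(iv)] If $\lambda_n\to\infty$ and $z_n\to z\in\R$, then
$a_n\{\widehat\alpha_n(k)-\alpha\}\convd B-\one\{U>\alpha z\}$.
\end{enumerate}
\end{corollary}

Every intermediate sequence has a subsequence of one of these four types.
Part~(i) is the theorem of \citet{wanga}, and subsequential limits at the
scale of~(ii) are due to \citet{wangb}. In~(iii) the threshold is
deterministic with high probability, and in~(iv) it takes two values.

\begin{corollary}\label{cor:necessary}
For each $m$, the set $\mathcal E_m=\{\delta>-m:V_+=V\}$ is finite. If
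$\delta\notin\mathcal E_m$ and $k$ is intermediate, then
\[
 \Hn\convd N(0,V)\quad\text{if and only if}\quad
 \sqrt k\,(k/n)^\alpha\to0.
\]
This applies in particular to $m=1$, $\delta=0$. On the other hand,
$\mathcal E_1$ contains a point of $(-1,0)$. At that point, for every
$b\in(2/(p+2),1)$, there is a sequence $k\asymp n^b$ with
$\Hn\convd N(0,V)$.
\end{corollary}

\begin{corollary}\label{cor:error}
Put $\mu_n=\kappa k^{-1/2}\log k+(B-\frac12)\lambda_n$. Whenever
$\lambda_n\le1$,
\begin{align*}
 \dK\bigl(\Hn,N(\mu_n,V+\lambda_n^2/12)\bigr)
   &\le C(k^{-1/2}+\lambda_n^4),\\
 \dK\bigl(\Hn,N(0,V)\bigr)
   &=\frac{|\mu_n|}{\sqrt{2\pi V}}+O(k^{-1/2}+\lambda_n^2).
\end{align*}
In particular, if $k\to\infty$ and $k=O(n^{1/(p+1)})$, the second distance
is asymptotic to $\kappa\log k/\sqrt{2\pi Vk}$.
\end{corollary}

The term $\lambda_n^2/12$ is a Sheppard correction for the rounded
threshold; see \citet{janson} for such corrections.

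The restriction~\eqref{eq:rate} disappears after a change of estimator.
With $\inf\emptyset=1$, define
\begin{equation}\label{eq:modified}
 \widetilde\alpha_n(k)=\inf\Bigl\{x\in(0,1):
   \sum_{j>\dhat}\frac{N_j}{m+x(j-2m)}\le N_{\dhat}\Bigr\}.
\end{equation}
This uses only $m$ and the $k+1$ largest degrees. It is a tail version of
the likelihood equation of \citet{gao}.

\begin{theorem}\label{thm:modified}
For every intermediate sequence,
$\sqrt k\{\widetilde\alpha_n(k)-\alpha\}\convd N(0,V)$.
\end{theorem}

Since $V$ is a positive continuous function of $\alpha$, it can be
estimated by substituting $\widetilde\alpha_n(k)$. The resulting normal
confidence intervals are asymptotically exact along every intermediate
sequence.

\section{Proof of the uniform approximation and its consequences}
\label{sec:proof}
For $2\le s\le n$, put
\[
 Z_s=\sum_{v\le s}(D_v+\delta),\qquad \tau_s=\log\frac{Z_s}{w_s}\ge0,\qquad
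 \bar\tau_s=\alpha\log\frac ns,\qquad \eta_s=|\tau_s-\bar\tau_s|.
\]
Appendix~\ref{sec:urn} shows that $Z_n,Z_{n-1},\dots$ is a Markov chain,
that $D_s$ given $Z_s$ is distributed nearly as $Y(\tau_s)$, and that
$\eta_s$ is small. Its estimates hold for $s\ge s_0$, where $s_0$ is a
large constant. Write $\E_s$ for expectation given $Z_n,\dots,Z_s$.

For a degree $j\ge m$ and a time $\tau\ge0$, we use the scaled degree $y$
and the envelope $e_\tau$ defined by
\[
 y=(j+\delta)e^{-\tau},\qquad e_\tau(j)=e^{-\tau}y^{r-1}e^{-y/8}.
\]
With $\rise xq=\Gamma(x+q)/\Gamma(x)$, the law $P_\tau$ of $Y(\tau)$ is
negative binomial, and
\begin{equation}\label{eq:nb}
 P_\tau(m+i)=\frac{\rise ri}{i!}e^{-r\tau}(1-e^{-\tau})^i,\qquad
 P_\tau(j)+|\partial_\tau P_\tau(j)|\le Ce_\tau(j).
\end{equation}
Put $\gamma=\min(1,r/2)$. Comparison with an integral shows that
$\sum_je_\tau(j)y^{-\gamma}(1+y)^q$ is bounded in $\tau\ge0$ for each fixed
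$q$. We use this without further mention.

Through Proposition~\ref{prop:cf}, fix $d\ge m$ and complex $\theta,u$, and
write
\[
 f=\theta\ell_d+u\iota_d,\qquad \epsilon=|\theta|+|u|,\qquad
 K=K_d\asymp nd^{-p},\qquad \omega(\tau)=\min\{1,(e^\tau/d)^p\}.
\]

\subsection{One-vertex increments}
Let $F=F_f$ and $H(\tau)=\E F(\tau+T)$. Then $H(0)=\E f(\mathsf D)$ and
$H'=p(H-F)$. The quantity $sH(\tau_s)$ approximates the conditional mean of
$\sum_{v\le s}f(D_v)$. We therefore define
\begin{gather*}
 \Delta_s=f(D_s)+(s-1)H(\tau_{s-1})-sH(\tau_s),\\
 \xi_\tau(j)=f(j)-F(\tau)-\frac{H'(\tau)}{mp}(y-r),\qquad
 Q(\tau)=\E\,\xi_\tau(Y(\tau))^2 .
\end{gather*}
Under $P_\tau$, the variable $y$ has mean $r$, so $\xi_\tau$ has mean zero.

\begin{lemma}\label{lem:increment}
We have $|Q|+|Q'|\le C\epsilon^2\omega^2$. For $s>s_0$ there is a variable
$\Upsilon_s\ge1$, not depending on $f$, such that
$\E_se^{c\Upsilon_s}\le C$ and
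\begin{gather}
 |\Delta_s|\le C\epsilon\min\{\Upsilon_s,\omega(\tau_s)\Upsilon_s^{p+1}\},
 \label{eq:size}\\
 |\E_s\Delta_s|\le\frac{C\epsilon\,\omega(\tau_s)}s,\qquad
 |\E_s\Delta_s^2-Q(\tau_s)|\le\frac{C\epsilon^2\omega(\tau_s)^2}s .
 \label{eq:moments}
\end{gather}
\end{lemma}

\begin{proof}
For all $j$ and $\tau$,
\begin{equation}\label{eq:pointwise}
 |f(j)-\theta(\tau-\log d)_+|
 \le C\epsilon(1+|\log y|)\,\one\{\omega(\tau)(1+y)^p\ge c\}.
\end{equation}
Indeed, the left side vanishes unless $j>d$ or $e^\tau>d$, and it never
exceeds $\epsilon(1+|\log j-\tau|)$. Sum \eqref{eq:pointwise} against
\eqref{eq:nb}, bounding the indicator by $C\omega^2(1+y)^{2p}$. This gives
\[
 |F-\theta(\tau-\log d)_+|+|F'|\le C\epsilon\omega^2.
\]
Since $\E\omega(\tau+T)^2\le2\omega(\tau)$ and $H''=p(H'-F')$, we get
$|H'|+|H''|\le C\epsilon\omega$. Hence
\[
 |\xi_\tau(j)|+|\partial_\tau\xi_\tau(j)|
 \le C\epsilon\,\omega(\tau)(1+|\log y|)(1+y)^p,
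\]
and \eqref{eq:nb} gives the bound on $Q$ and $Q'$.

Now take $\tau=\tau_s$ and $j=D_s$, and let $A$ be as in
Lemma~\ref{lem:step}. Expand $H(\tau_{s-1})$ about $\tau$, using
\eqref{eq:clockstep} and $H-H'/p=F$. The result is
\begin{equation}\label{eq:taylor}
 |\Delta_s-\xi_\tau(D_s)|\le\frac{C(1+A)^2}s\,\sup(|H'|+|H''|),
\end{equation}
where the supremum is taken between $\tau_s$ and $\tau_{s-1}$. It is at
most $C\epsilon\omega(\tau)$, because $\tau_{s-1}\le\tau+C$. Put
$\Upsilon_s=1+A+|\log y|$. Lemma~\ref{lem:step} gives its exponential
moment and $y\le A$. The second bound in~\eqref{eq:size} follows
from~\eqref{eq:taylor}. The first follows from \eqref{eq:pointwise},
$|H'|\le C\epsilon$ and $|\tau_{s-1}-\tau|\le C(1+A)/s$. For
\eqref{eq:moments}, use \eqref{eq:taylor} and then replace the conditional
law of $D_s$ by $P_\tau$, using~\eqref{eq:kernel}.
\end{proof}

The conditional means in~\eqref{eq:moments} can add up to order
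$\epsilon\log K$. The next lemma identifies their main part.

\begin{lemma}\label{lem:drift}
For $s>s_0$,
$|\E_s\Delta_s-\kappa\theta/s|
 \le C\epsilon\{s^{-2}+s^{-1}(de^{-\tau_s})^\gamma\}$.
\end{lemma}

\begin{proof}
Write $\tau,w,Z$ for $\tau_s,w_s,Z_s$, and let $\psi=\Gamma'/\Gamma$.
Decompose
\[
 f(j)=\theta\psi(j+\delta)+(u-\theta\log d)+f_1(j),\qquad
 |f_1(j)|\le C\epsilon(d/j)^\gamma.
\]
The map $f\mapsto\Delta_s$ is linear and vanishes on constants. For $f_1$,
the functions $F,F',H',H''$ are $O(\epsilon(de^{-\tau})^\gamma)$ by
\eqref{eq:nb}. Since $\tau_{s-1}\ge\tau-A/w$, equations \eqref{eq:taylor}
and~\eqref{eq:kernel} show that $f_1$ contributes
$O(\epsilon(de^{-\tau})^\gamma/s)$.

It remains to treat the function $\psi(\cdot+\delta)$. Differentiating
$\E\rise{(Y(\tau)+\delta)}q=\rise rqe^{q\tau}$ at $q=0$ gives
$F=\psi(r)+\tau$, so $H=F+\alpha$. By~\eqref{eq:digamma},
\[
 \E_s\Delta_s=\{\psi(Z)-\psi(w)-\tau\}-\alpha
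              +(s-1)\E_s(\tau_{s-1}-\tau).
\]
The braces equal $1/(2w)+O(s^{-2}+Z^{-1})$. The function $\log z-\psi(z)$
has derivative $O(z^{-2})$, and
\[
 \E_s(Z_{s-1}^{-1}-Z^{-1})=Z^{-1}\E_s(e^{A/w}-1)=O(1/(sZ)).
\]
So \eqref{eq:digamma} also gives
\begin{align*}
 \E_s(\tau_{s-1}-\tau)
 &=\log\frac w{w-m-r}+\psi(w-r)-\psi(w)+O\Bigl(\frac1{sZ}\Bigr)\\
 &=\frac mw+\frac{m^2+2mr-r}{2w^2}+O\Bigl(\frac1{s^3}+\frac1{sZ}\Bigr).
\end{align*}
As $s-1=(w+m-r)/(m+r)$, we obtain
\[
 \E_s\Delta_s=\frac1{2w}+\frac{3m^2-r}{2(m+r)w}+O(s^{-2}+Z^{-1})
 =\frac\kappa s+O(s^{-2}+Z^{-1}).
\]
Finally, $Z^{-1}=e^{-\tau}/w\le C(de^{-\tau})^\gamma/s$.
\end{proof}

\subsection{The covariance}
\begin{lemma}\label{lem:cov}
We have $\E Q(T)=\Sigma(f,f)$. For real $f$, $Q(\tau)\ge c\epsilon^2$
whenever $\tau$ is bounded away from zero and $e^\tau\asymp d$. Both
eigenvalues of $n\Sigma_d$ are of order $K_d$, and
\begin{equation}\label{eq:Sigmalimit}
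 n\Sigma_d=K_d\{\Sigma_\infty+O(1/d)\},\qquad
 \Sigma_\infty=\begin{pmatrix}V_+&pV_+/2\\pV_+/2&p^2V\end{pmatrix}.
\end{equation}
\end{lemma}

\begin{proof}
We may take $f$ real. Under $P_\tau$, the score is
$\partial_\tau\log P_\tau=(y-r)/(1-e^{-\tau})$. Thus
$\Cov(f,y)=(1-e^{-\tau})F'$, and also $\Var y=r(1-e^{-\tau})$. Put
$J=H-F=H'/p$. Since $F'=pJ-J'$ and $r=m(p-1)$,
\begin{align*}
 m\{Q(\tau)-\Var f(Y(\tau))\}
 &=(1-e^{-\tau})\{2JJ'-(p+1)J^2\}\\
 &=e^{p\tau}\bigl\{e^{-p\tau}(1-e^{-\tau})J^2\bigr\}'-J^2 .
\end{align*}
The derivative term has mean zero at $\tau=T$. Integrating
$(e^{-p\tau}H^2)'=pe^{-p\tau}(J^2-F^2)$ gives $\E J(T)^2=\Var F(T)$. The
law of total variance now yields $\E Q(T)=\Sigma(f,f)$.

Let $D,D'$ be independent with law $P_\tau$, for $\tau$ in the stated
range. By~\eqref{eq:window}, Lemma~\ref{lem:pair} applies to this pair. The
sum $\xi_\tau(D)+\xi_\tau(D')$ differs from $f(D)+f(D')$ by a function of
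$D+D'$. Hence
\[
 2Q(\tau)\ge\E\Var\{f(D)+f(D')\mid D+D'\}\ge c\epsilon^2 .
\]
Together with $0\le Q\le C\epsilon^2\omega^2$, this gives
$\Sigma(f,f)\asymp\epsilon^2d^{-p}$.

For real $x\ge m$, we have $\PP\{Y(\tau)>x\}=\PP(\mathcal B_x>e^{-\tau})$,
where $\mathcal B_x\sim\mathrm{Beta}(r,\lfloor x\rfloor-m+1)$. Therefore
$\E F_{\iota_x}(T)F_{\iota_{x'}}(T)=\E(\mathcal B_x\wedge\mathcal B'_{x'})^p$,
with independent beta variables. The density of $x\mathcal B_x$ at $t$
differs from that of $G_r$ by $O(x^{-1}t^{r-1}e^{-t/2})$. Let $G,G'$ be
independent copies of $G_r$. For $x,x'\ge d$ it follows that
\begin{gather*}
 \Sigma(\iota_x,\iota_{x'})=\beta^p\mathcal C(x,x')
     +O\bigl(d^{-1}(x\vee x')^{-p}\bigr),\\
 \mathcal C(x,x')=(x\vee x')^{-p}
   -(1+1/m)\beta^{-p}\,\E\Bigl(\frac Gx\wedge\frac{G'}{x'}\Bigr)^p .
\end{gather*}
The kernel $\mathcal C$ is the one found by \citet{wangb}. Since
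$\ell_d=\int_d^\infty\iota_x\dd x/x$, it remains to integrate it. Biasing
$G$ by $G^p$ turns it into $G_{r+p}$, so
\[
 \beta^{-p}\E(G\wedge G')^p=2\PP(R>0),\qquad
 \beta^{-p}\E\{G^p\log_+(G'/G)\}=\alpha\E R_+.
\]
Thus $\mathcal C(1,1)=p^2V$. The identity
\[
 \int_1^\infty\Bigl(G\wedge \frac{G'}x\Bigr)^p\frac{\dd x}x
 =\alpha(G\wedge G')^p+G^p\log_+(G'/G)
\]
gives $\int_1^\infty\mathcal C(1,x)\dd x/x=pV_+/2$. As $\mathcal C$ is
symmetric and homogeneous of degree $-p$, its integral over $(1,\infty)^2$
against $\dd x\dd x'/(xx')$ is $2\alpha$ times this value.
\end{proof}

\subsection{Characteristic functions}
Small imaginary parts are allowed below. They will provide the weights in
the local limit theorem.

\begin{proposition}\label{prop:cf}
There is a constant $K_*$ such that, if $K\ge K_*$, $|\Re\theta|\le1$,
$|\Re u|\le\pi$ and $|\Im\theta|,|\Im u|\le K^{-1/2}$, then
\[
 \Bigl|\E e^{\ii\theta(L_d-M_d-\kappa\log K)+\ii u(N_d-K)}
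        -e^{-n\Sigma(f,f)/2}\Bigr|\le C\epsilon\,e^{-cK\epsilon^2}.
\]
\end{proposition}

\begin{proof}
Put $\kappa_v=\kappa\theta v^{-1}\one\{v\le K\}$ and
$S_s=\sum_{s<v\le n}(\Delta_v-\kappa_v)$. Since $\tau_n=0$, the exponent in
the expectation is $\ii(S_{s_0}+\Delta_*)$, where
\[
 \Delta_*=\sum_{v\le s_0}\{f(D_v)-H(\tau_{s_0})\}
          +\sum_{v>s_0}\kappa_v-\kappa\theta\log K.
\]
By \eqref{eq:pointwise} and Lemma~\ref{lem:clock},
$|\Delta_*|\le C\epsilon\Upsilon_*$, where
$\Upsilon_*=1+\sum_{v\le s_0}|\log D_v-\tau_{s_0}|$ satisfies
$\E e^{c\Upsilon_*}\le C$. The variables $\Delta_v$, $S_s$ and $\Delta_*$
are linear in $f$. Their imaginary parts are therefore the same variables
formed from $\Im f$.

Write $\omega_s=\min(1,K/s)\asymp\omega(\bar\tau_s)$ and
$c_*=\frac12\alpha\log2$. Let $\sigma$ be the largest $v\ge s_0$ with
$\eta_v>c_*$, or $s_0$ if there is none. Lemma~\ref{lem:clock} gives
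$\PP(\sigma\ge s)\le Ce^{-cs}$.

\emph{Step 1: $\|e^{\ii S_s}\|_4\le C$ for $s\ge s_0$.}
It suffices to bound $\E e^{S_s}$ for real $f$ with
$\epsilon\le8K^{-1/2}$. For such $f$ we have $\sum_v|\kappa_v|\le C$, and
Lemma~\ref{lem:increment} gives
\[
 \E_ve^{2\Delta_v}\le e^{b_v},\qquad
 b_v=C\{v^{-2}+\epsilon^2\omega(\tau_v)^2\}.
\]
Hence $\E\exp\sum_{v>s}(2\Delta_v-b_v)\le1$. By Cauchy--Schwarz,
$\E e^{S_s}\le C(\E\exp\sum_vb_v)^{1/2}$. This is bounded when $K_*$ is
large, because $\sum_v\omega(\tau_v)^2\le CK+\sigma$.

\emph{Step 2: for $s_0\le s\le K/4$ and every function $\rho$ of $Z_s$,}
\begin{equation}\label{eq:decay}
 |\E(e^{\ii S_s}\rho)|\le Ce^{-cK\epsilon^2}\|\rho\|_4 .
\end{equation}
Let $\mathcal V$ be the set of even $v\in[K/4+2,K/2]$. Let $\mathcal G$ be
generated by the $Z_t$ with $t+1\notin\mathcal V$. By the Markov property,
the pairs $(D_v,D_{v-1})$, $v\in\mathcal V$, are independent given
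$\mathcal G$. Each has its conditional law given $Z_v$ and $D_v+D_{v-1}$.
The variable $\rho$ is $\mathcal G$-measurable. So is
$S_s-\sum_{v\in\mathcal V}\{f(D_v)+f(D_{v-1})\}$, because the terms
involving $H$ telescope.

Call $v\in\mathcal V$ good if $\eta_v\le c_*$ and
$10d\le D_v+D_{v-1}\le11d$. The number $\mathsf g$ of good indices is
$\mathcal G$-measurable. If $\eta_v\le c_*$, then $\tau_v\ge c_*$ and
$e^{\tau_v}\asymp d$. If also $D_v\le11d$, then
$\tau_{v-1}=\tau_v+O(1/K)$. By \eqref{eq:kernel} and~\eqref{eq:window},
Lemma~\ref{lem:pair} thus applies to $(D_v,D_{v-1})$ given $Z_v$, on the
event $\eta_v\le c_*$. Since $\Im f$ is bounded on $[m,11d]$, it yields
\[
 |\E(e^{\ii S_s}\mid\mathcal G)|
 \le(1-c\epsilon_1^2)^{\mathsf g}\,\E(|e^{\ii S_s}|\mid\mathcal G),
 \qquad\epsilon_1=|\Re\theta|+|\Re u|.
\]
Given $Z_n,\dots,Z_v$, the probability that $v$ is good or $\eta_v>c_*$ is
bounded below. Conditioning successively gives
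\[
 \E(1-c\epsilon_1^2)^{2\mathsf g}
 \le(1-c'\epsilon_1^2)^{|\mathcal V|}+\PP(\sigma\ge K/4).
\]
Now \eqref{eq:decay} follows from H\"older's inequality, Step~1 and
$K\epsilon^2\le2K\epsilon_1^2+8$.

\emph{Step 3: replacement of one vertex at a time.}
Put $\mathcal Q_s=\sum_{s_0<v\le s}Q(\bar\tau_v)$, with empty sums equal to
zero, and
\[
 \rho_{s_0}=\E_{s_0}e^{\ii\Delta_*}-1,\qquad
 \rho_s=\E_se^{\ii(\Delta_s-\kappa_s)}-e^{-Q(\bar\tau_s)/2}\quad(s>s_0).
\]
Each $\rho_s$ is a function of $Z_s$. Telescoping gives
\begin{equation}\label{eq:lindeberg}
 \E e^{\ii(S_{s_0}+\Delta_*)}-e^{-\mathcal Q_n/2}
 =\sum_{s=s_0}^ne^{-\mathcal Q_{s-1}/2}\,\E(e^{\ii S_s}\rho_s).
\end{equation}
The real part of $Q$ is its value for $\Re f$ minus its value for $\Im f$.
Hence $|e^{-\mathcal Q_{s-1}/2}|\le C$ for all $s$. For $s>K/4$,
Lemma~\ref{lem:cov}, applied at $\bar\tau_v$ with $K/8\le v\le K/5$,
improves this to $Ce^{-cK\epsilon^2}$. By Steps~1 and~2, the right side of
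\eqref{eq:lindeberg} has modulus at most
$Ce^{-cK\epsilon^2}\sum_s\|\rho_s\|_4$.

We have $\|\rho_{s_0}\|_4\le C\epsilon$. For $s>s_0$, expand both
exponentials in $\rho_s$ and apply Lemma~\ref{lem:increment}. Use
Lemma~\ref{lem:drift} for the linear term when $s\le K$. Since
$de^{-\bar\tau_s}\asymp(s/K)^\alpha$, this gives
\[
 |\rho_s|\le Ce^{3p\eta_s}\Bigl[\frac\epsilon{s^2}
  +\frac\epsilon s\min\Bigl\{\Bigl(\frac sK\Bigr)^{\alpha\gamma},
                              \frac Ks\Bigr\}
  +\epsilon^2\omega_s^2\Bigl(\eta_s+\frac1s\Bigr)
  +\epsilon^3\omega_s^2\Bigr].
\]
By Lemma~\ref{lem:clock},
$\sum_s\|\rho_s\|_4\le C\epsilon(1+\epsilon\sqrt K+\epsilon^2K)$. The last
factor is absorbed by decreasing $c$ in $e^{-cK\epsilon^2}$.

Finally, the bounds on $Q$ and $Q'$ give
\[
 \mathcal Q_n=\int_0^nQ(\alpha\log(n/s))\dd s+O(\epsilon^2\log K)
 =n\Sigma(f,f)+O(\epsilon^2\log K).
\]
Both $\mathcal Q_n$ and $n\Sigma(f,f)$ have real part at least
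$cK\epsilon^2-C$. The corresponding exponentials therefore differ by at
most $C\epsilon^2e^{-cK\epsilon^2}\log K\le C\epsilon e^{-c'K\epsilon^2}$.
\end{proof}

\subsection{The random threshold}
We may assume that $k$ is large, since otherwise Theorem~\ref{thm:main}
holds by the choice of $C$. Let $d_+$ be the least $d\ge m$ with
$K_d\le k/2$. Let $d_-$ be the largest $d\ge m$ with $K_d\ge2k$, or $m$ if
there is none. Then $d_-\le d_0\le d_+$. We have $K_{m-1}=n$ and
$K_{d-1}/K_d=1+p/(d+\delta)$. Hence, for $d_-\le d\le d_+$,
\begin{equation}\label{eq:scales}
 K_d\asymp k,\qquad d\asymp a_n,\qquad
 \nu_d:=\frac{|K_d-K_{d_0}|}{\sqrt k}\asymp\lambda_n|d-d_0|.
\end{equation}
By the choice of $d_0$,
\begin{equation}\label{eq:sides}
 k-K_d\ge\tfrac12\nu_d\sqrt k\quad(d>d_0),\qquad
 K_d-k\ge\tfrac12\nu_d\sqrt k\quad(d<d_0).
\end{equation}

Fix a variable $\zeta$, independent of everything else, whose
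characteristic function $\chi$ is smooth and supported in
$[-\frac12,\frac12]$. Let $g_d(l,j)$ be the density of $(L_d+\zeta,N_d)$ on
$\R\times\mathbb Z$. Let $g_d^*(l,t)$ be the density of $(L_d^*,N_d^*)$ on
$\R^2$.

\begin{lemma}\label{lem:local}
For $d_-\le d\le d_+$ and real $l,t$,
\[
 |g_d(l,\lceil t\rceil)-g_d^*(l,t)|
 \le\frac{C(1+\nu_d)}{k^{3/2}}\,
    \frac{e^{-c|t-K_d|/\sqrt k}}{1+(l-M_d)^2/k}.
\]
\end{lemma}

\begin{proof}
Let $\Phi$ and $\Phi_0$ be the two functions of $(\theta,u)$ compared in
Proposition~\ref{prop:cf}. Put $j=\lceil t\rceil$, $K=K_d$ and
$\bar l=l-M_d-\kappa\log K$. Fourier inversion gives
\[
 g_d(l,j)=\frac1{4\pi^2}\int_\R\int_{-\pi}^\pi
  e^{-\ii\theta\bar l-\ii u(j-K)}\chi(\theta)\Phi(\theta,u)\dd u\dd\theta.
\]
The integrand is entire and $2\pi$-periodic in $u$. We may therefore move
$u$ to the line $\Im u=-K^{-1/2}\operatorname{sign}(j-K)$, which produces
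the factor $e^{-|j-K|/\sqrt K}$. Let $g_d^0$ be the normal density with
mean $(M_d+\kappa\log K,K)$ and covariance $n\Sigma_d$. It has the same
representation, with $\Phi_0$ in place of $\chi\Phi$ and with $u$ running
over the whole line.

Put $\mathcal R=\chi\Phi\one\{|\Re u|\le\pi\}-\Phi_0$. For $q=0,1,2$,
\[
 |\partial_\theta^q\mathcal R|\le CK^{(q-1)/2}e^{-cK(\theta^2+|u|^2)}.
\]
For $\chi(\Phi-\Phi_0)$, this follows from Proposition~\ref{prop:cf} and
Cauchy's estimate on discs of radius $K^{-1/2}$ in $\theta$. For
$(\chi-1)\Phi_0$, and for $\Phi_0$ on $|\Re u|>\pi$, it follows from
Lemma~\ref{lem:cov} and $|\chi-1|\le C|\theta|$. Integrate the bound with
$q=0$ directly, and the bound with $q=2$ after two integrations by parts in
$\theta$. This gives
\[
 |g_d(l,j)-g_d^0(l,j)|
 \le CK^{-3/2}e^{-|j-K|/\sqrt K}(1+\bar l^2/K)^{-1}.
\]

It remains to compare $g_d^0(l,j)$ with $g_d^*(l,t)$. Their means and their
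arguments differ by $O(1)$. Both covariance matrices have eigenvalues of
order $k$. The matrices agree if $d=d_0$. Otherwise they differ by
$O(k|d-d_0|/d_0)=O(\nu_d\sqrt k)$, by \eqref{eq:star}
and~\eqref{eq:Sigmalimit}. Differentiating the normal density along the
linear interpolation of these parameters completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:cf} with $\theta=0$ and $u=\pm\ii K_d^{-1/2}$ gives
$\PP(|N_d-K_d|\ge t)\le Ce^{-t/\sqrt{K_d}}$. Thus
$\dhat\in[d_-,d_+]$ outside an event of probability $Ce^{-c\sqrt k}$. The
same holds for $\min\{d\ge m:N_d^*\le k\}$.

With $h_d=\log(1+1/d)$, we have the exact relations
\[
 L_{d+1}=L_d-h_dN_d,\qquad L^*_{d+1}=L^*_d-h_dN^*_d .
\]
Fix $x\in\R$ and put
$I_d=\one\{L_d+\zeta\le x+h_dN_d\}-\one\{L_d+\zeta\le x\}$. We have
$\dhat>d$ exactly when $N_d>k$. So, on $\{d_-\le\dhat\le d_+\}$,
\begin{equation}\label{eq:parts}
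\begin{split}
 \one\{L_{\dhat}+\zeta\le x\}=\one\{L_{d_0}+\zeta\le x\}
 &+\sum_{d_0\le d<d_+}I_d\one\{N_d>k\}\\
 &-\sum_{d_-\le d<d_0}I_d\one\{N_d\le k\}.
\end{split}
\end{equation}
The same identity holds for the starred variables, without $\zeta$. We
compare the expectations of the right sides term by term.

The first terms differ by $O(k^{-1/2})$, by Lemma~\ref{lem:local}. The
terms with index $d$ have expectations
\[
 \int\!\!\int_x^{x+h_d\lceil t\rceil}g_d(l,\lceil t\rceil)\dd l\dd t
 \qquad\text{and}\qquad
 \int\!\!\int_x^{x+h_dt}g_d^*(l,t)\dd l\dd t .
\]
Here $t>k$ if $d\ge d_0$, and $t\le k$ if $d<d_0$. In both cases
$|t-K_d|\ge\nu_d\sqrt k/2$, by~\eqref{eq:sides}. By Lemma~\ref{lem:local}
and the bound $g_d^*\le Ck^{-1}e^{-c|t-K_d|/\sqrt k}$, the two expectations
differ by at most
\[
 C\int_{|t-K_d|\ge\nu_d\sqrt k/2}
 \Bigl[\frac{1+\nu_d}{k^{3/2}}\min\{\sqrt k,h_d(1+|t|)\}+\frac{h_d}k\Bigr]
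 e^{-c|t-K_d|/\sqrt k}\dd t .
\]
Since $h_d\le1$ and $h_d\asymp\lambda_n/\sqrt k$, this is at most
$Ck^{-1/2}\min(1,\lambda_n)e^{-c'\nu_d}$. By \eqref{eq:scales},
$\sum_de^{-c'\nu_d}\le C(1+1/\lambda_n)$. Summing over $d$ proves
\[
 \dK(L_{\dhat}+\zeta,L^*_{d^*})\le Ck^{-1/2}.
\]

We now remove $\zeta$ by the usual smoothing argument. Given $\mathcal N$,
the variable $L^*_{d^*}$ is normal with variance at least $ck$. Its density
is therefore at most $Ck^{-1/2}$. Let $\mathcal D$ be the distribution
function of $L_{\dhat}$ minus that of $L^*_{d^*}$. As $\E|\zeta|<\infty$,
we have $\sup_x|\E\mathcal D(x-\zeta)|\le Ck^{-1/2}$. Choose $b$ with
$\PP(|\zeta|\le b)=3/4$. By monotonicity,
$\mathcal D\ge\mathcal D(x)-Ck^{-1/2}$ on $[x,x+2b]$. Hence
\[
 \E\mathcal D(x+b-\zeta)\ge\tfrac34\mathcal D(x)
     -\tfrac14\|\mathcal D\|_\infty-Ck^{-1/2}.
\]
The same argument on $[x-2b,x]$ applies to $-\mathcal D$. Taking suprema
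gives $\|\mathcal D\|_\infty\le Ck^{-1/2}$.

For the last assertion, take $k_i=\lfloor t_in\rfloor$ with
$\bar\pi_m<t_1<t_2<1$. At both ranks, $\dhat=d^*=d_0=m$ outside events of
probability $Ce^{-c\sqrt n}$. Thus the same variable $L_m$ is approximated
by two normal laws. They have a common variance of order $n$, and their
means differ by $\kappa\log(k_2/k_1)$. One of the two errors is therefore
at least a constant times $n^{-1/2}$.
\end{proof}

\subsection{Limit laws}
We have $\partial_x\log K_x=-p/x+O(x^{-2})$. Together with~\eqref{eq:B},
this gives, for large $a_n$ and $|d-x_n|\le a_n/2$,
\begin{equation}\label{eq:M}
 \frac{M_d}k=\alpha+\frac{B+x_n-d}{a_n}
      +O\Bigl(\frac{1+|d-x_n|^2}{a_n^2}\Bigr).
\end{equation}

\begin{lemma}\label{lem:saw}
If $\lambda_n\le\Lambda$, then $\Hn$ is within Kolmogorov distance
$C_\Lambda k^{-1/2}$ of
\begin{equation}\label{eq:saw}
 W+\kappa k^{-1/2}\log k+\lambda_n(B+x_n-\lceil x_n+U/\lambda_n\rceil).
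\end{equation}
\end{lemma}

\begin{proof}
Constants may depend on $\Lambda$, and we may take $k$ large. Here
$1/a_n=O(k^{-1/2})$. By \eqref{eq:Sigmalimit}, the laws of
$(\mathcal L,\mathcal N)$ and $\sqrt k(W,pU)$ are within $O(k^{-1/2})$ in
total variation. We may therefore take these vectors equal. We may also
discard the event $|U|>k^{1/8}$.

Put $E=(1+U^2)/\sqrt k$. Then $d^*=\lceil x\rceil$, where $x$ solves
$K_x=k-pU\sqrt k$, and $\lambda_n(x-x_n)=U+O(E)$. By~\eqref{eq:M},
\[
 (L^*_{d^*}-\alpha k)/\sqrt k
 =W+\kappa k^{-1/2}\log k+\lambda_n(B+x_n-d^*)+O(E),
\]
with a remainder that is a function of $U$. Put $u_j=\lambda_n(j-x_n)$ for
$j\in\mathbb Z$. Then $|d^*-\lceil x_n+U/\lambda_n\rceil|$ is at most the
number of $j$ with $|U-u_j|\le CE$. On $|U|\le k^{1/8}$, this number has
expectation at most
\[
 Ck^{-1/2}\sum_j(1+u_j^2)e^{-cu_j^2}\le\frac C{\lambda_n\sqrt k}.
\]
So $(L^*_{d^*}-\alpha k)/\sqrt k$ differs from \eqref{eq:saw} by a function
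of $U$ whose mean absolute value on this event is $O(k^{-1/2})$. The
conditional density of $W$ given $U$ is bounded. The two laws are thus
within $O(k^{-1/2})$, and Theorem~\ref{thm:main} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:error}]
The variable \eqref{eq:saw} equals $W-U+\mu_n+\lambda_nX$, where
$X=\frac12+x-\lceil x\rceil$ at $x=x_n+U/\lambda_n$. Let $\varphi(u,t)$ be
$\PP(W-U\le t\mid U=u)$ times the density of $U$ at $u$. The distribution
function of \eqref{eq:saw} at $t$ is
\[
 \int_{-1/2}^{1/2}\lambda_n\sum_{j\in\mathbb Z}
 \varphi\bigl(\lambda_n(j+s-\tfrac12-x_n),\,t-\mu_n-\lambda_ns\bigr)\dd s.
\]
The integral $\int|\partial_u^4\varphi|\dd u$ is bounded uniformly in $t$.
By Poisson summation, the Riemann sum is
$\PP(W-U\le t-\mu_n-\lambda_ns)+O(\lambda_n^4)$. Thus $X$ may be replaced
by an independent uniform variable on $(-\frac12,\frac12)$. That variable
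shares its first three moments with $N(0,1/12)$, so a further replacement
by this normal law costs $O(\lambda_n^4)$. This proves the first bound. The
second follows from
$\dK(N(\mu,V),N(0,V))=|\mu|/\sqrt{2\pi V}+O(|\mu|^3)$. Finally,
$k=O(n^{1/(p+1)})$ means that $\lambda_n=O(k^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:limits}]
In cases (i) and~(ii), the variable \eqref{eq:saw} converges almost surely
to a variable with the stated law.

Suppose that the limit in (ii) were normal. Put $\varrho=V_+/(2V)>0$, so
that $W-\varrho U$ is independent of $U$. By Cram\'er's decomposition
theorem, $X=\varrho U-\lambda\lceil\vartheta+U/\lambda\rceil$ would be
normal. This is impossible if $\varrho=1$, since $X$ is then bounded and
not constant. If $\varrho\ne1$, the density of $X$ is
$\sum_j\phi(x+\lambda j)\one\{x\in\mathcal I_j\}$. Here $\phi$ is the
density of $\varrho U$, and the $\mathcal I_j$ form a locally finite family
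of intervals of positive length. Fix $j$. On some subinterval of
$\mathcal I_j$, the normal density of $X$ equals a fixed finite sum of
translates of $\phi$, one of which is $\phi(\cdot+\lambda j)$. By analytic
continuation and the linear independence of distinct normal densities, it
equals $\phi(\cdot+\lambda j)$. This cannot hold for every $j$.

In case (iii), $d^*=\lceil x_n\rceil$ with probability tending to one, and
$|\lceil x_n\rceil-d_0|\le1$. The claim follows from \eqref{eq:star},
\eqref{eq:Sigmalimit} and~\eqref{eq:M}. In case~(iv), $x_n-d_0\to0$, and
$d^*=d_0+\one\{\mathcal N>z_n\sqrt k\}$ with probability tending to one.
Also $L^*_{d^*}-M_{d^*}=O_p(\sqrt k)=o_p(k/a_n)$ and
$\mathcal N/\sqrt k\convd pU$. The claim again follows from~\eqref{eq:M}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:necessary}]
Appendix~\ref{sec:values} shows that $\mathcal E_m$ is finite, that
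$0\notin\mathcal E_1$, and that $\mathcal E_1$ meets $(-1,0)$. If
$\lambda_n\not\to0$, some subsequence is of type (ii), (iii) or~(iv).
In~(ii) the limit is not normal, and in~(iv) $\Hn$ is not tight. In~(iii)
any limit of $\Hn$ has variance $V_+$. Together with~(i), this proves the
equivalence.

Now let $m=1$ and $\delta\in\mathcal E_1\cap(-1,0)$. Then
$B=(2\delta+5/2)/(\delta+3)\in(0,1)$. Take
$d=\lceil n^{\alpha(1-b)}\rceil$ and $k=\lfloor pM_d\rfloor\asymp n^b$, so
that $k/d^2\to\infty$. By~\eqref{eq:B}, $k-K_d\sim pBk/d$ and
$K_{d-1}-k\sim p(1-B)k/d$. Hence $\lceil x_n\rceil=d$ and $|z_n|\to\infty$.
Since $|M_d/k-\alpha|\le1/k$, part~(iii) gives $\Hn\convd N(0,V)$.
\end{proof}

\subsection{The modified estimator}
\begin{proof}[Proof of Theorem~\ref{thm:modified}]
Lemmas~3.1 and~3.3 of \citet{wanga} state that
\[
 \sum_j\bigl|\E\#\{v:D_v=j\}-n\PP(\mathsf D=j)\bigr|\le C,\qquad
 \Var\sum_vg(D_v)\le C\,\E\sum_vg(D_v)^2,
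\]
the latter for every bounded real $g$. Consequently
\begin{equation}\label{eq:L2}
 \E\Bigl\{\sum_vg(D_v)-n\E g(\mathsf D)\Bigr\}^2
 \le C\{n\E g(\mathsf D)^2+\|g\|_\infty^2\}.
\end{equation}
Put $\bar N_j=N_j-K_j$. Since $K_j/(j+\delta)=\alpha(K_{j-1}-K_j)$,
\begin{equation}\label{eq:Psi}
 \Psi_d:=\sum_{j>d}\frac{N_j}{j+\delta}-\alpha N_d
 =\sum_{j>d}\frac{\bar N_j}{j+\delta}-\alpha\bar N_d .
\end{equation}
Thus $\Psi_d=\sum_vg(D_v)$ for a function
$g=\ell_d-\alpha\iota_d+O(1/d)\iota_d$ with $\E g(\mathsf D)=0$. Apply
\eqref{eq:L2} to the last summand, and Proposition~\ref{prop:cf} and
\eqref{eq:Sigmalimit} to the first two. This gives
$\Psi_{d_0}/\sqrt k\convd W-U$.

Fix $\Lambda>0$ and let $\mathcal J=\{d:|d-d_0|\le1+\Lambda/\lambda_n\}$.
By \eqref{eq:scales}, \eqref{eq:sides} and~\eqref{eq:L2},
$\PP(\dhat\notin\mathcal J)\le C\Lambda^{-2}$ for large $n$. Uniformly on
$\mathcal J$ we have $d/d_0\to1$, so \eqref{eq:L2} gives
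$\E(\bar N_d-\bar N_{d_0})^2=o(k)$.

For $\eta>0$, take a grid in $\mathcal J$ with mesh
$\max(1,\lfloor\eta/\lambda_n\rfloor)$, including both endpoints. It has
boundedly many points. If the mesh exceeds one, $K_d$ changes by at most
$C\eta\sqrt k$ between neighboring points, and $N_d$ is monotone. Letting
$n\to\infty$ and then $\eta\downarrow0$ gives
$\max_{d\in\mathcal J}|\bar N_d-\bar N_{d_0}|=o_p(\sqrt k)$. By
\eqref{eq:Psi}, the same holds for $\Psi_d-\Psi_{d_0}$. Since $\Lambda$ is
arbitrary, $\Psi_{\dhat}/\sqrt k\convd N(0,V)$. Also $N_{\dhat}/k\to1$ and
$\dhat\to\infty$ in probability.

Fix $t\in\R$ and put $x=\alpha+t/\sqrt k$. When $\dhat\ge2m$, the sum in
\eqref{eq:modified} is continuous and nonincreasing in $x$. Moreover,
$m+x(j-2m)=x(j+\delta')$ with $\delta'=\delta+O(k^{-1/2})$. Hence
$\widetilde\alpha_n(k)\le x$ exactly when
\[
 (\Psi_{\dhat}+\alpha N_{\dhat})\{1+O(k^{-1/2}/\dhat)\}\le xN_{\dhat}.
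\]
This inequality reads $\Psi_{\dhat}/\sqrt k\le t+o_p(1)$, which proves the
theorem.
\end{proof}

\section{Discussion}\label{sec:discussion}
The regimes of Corollary~\ref{cor:limits} compare the number of vertices
tied at the threshold, of order $k/a_n$, with the fluctuations of a tail
count, of order $\sqrt k$. When ties are few, the threshold moves with the
count and contributes the term $-U$ to the limit $W-U$. When ties are many,
the threshold usually cannot move, and only $W$ remains. If $0<B<1$,
suitable ranks make the bias vanish in this second regime. The necessity of
\eqref{eq:rate} then rests on the difference between $V_+$ and $V$, which
explains the exceptional offsets.

The term $\kappa\log k$ in \eqref{eq:star} does not come from the lattice.
By Lemma~\ref{lem:drift}, each old vertex $s\le k$ contributes about
$\kappa/s$, however large $n$ is.

All results concern deterministic ranks and the sequential attachment rule,
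whose urn structure is used in Lemma~\ref{lem:step}. The constants are not
uniform in $m$ and $\delta$. The sharpness statement in
Theorem~\ref{thm:main} refers to the approximation \eqref{eq:star} and does
not exclude Edgeworth-type refinements. Theorem~\ref{thm:modified} uses the
exact form of the limiting degree law, and we prove no error bound for it.

\appendix
\section{Urn transitions and degree estimates}\label{sec:urn}
\subsection{The chain of total weights}
The Markov property below is the urn construction of \citet{berger} and
\citet{pekoz}. We include the argument in order to cover real $\delta$.

\begin{lemma}\label{lem:step}
The conditional law of $(D_1,\dots,D_s)$ given $Z_n,\dots,Z_s$ depends only
on $Z_s$. Write $Z,w,\tau$ for $Z_s,w_s,\tau_s$, and put
$A=w\log(Z/Z_{s-1})$ and $y=(D_s+\delta)e^{-\tau}$. For $s\ge s_0$, we have
$y\le A$, $\E_sy=r$, $\E_se^{A/2}\le C$, and
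\begin{gather}
 |\PP(D_s=j\mid Z_s)-P_\tau(j)|\le Ce_\tau(j)/s,\label{eq:kernel}\\
 \tau_{s-1}-\tau=\log\frac w{w-m-r}-\frac Aw
   =\frac{m+r-y}w+O\Bigl(\frac{(1+A)^2}{s^2}\Bigr),\label{eq:clockstep}\\
 \E_s\psi(D_s+\delta)-\psi(r)=\E_s\psi(Z_{s-1})-\psi(w-r)
   =\psi(Z)-\psi(w).\label{eq:digamma}
\end{gather}
\end{lemma}

\begin{proof}
From time $s$ onward, merge the vertices $1,\dots,s$ into one vertex that
carries their total weight. Its initial weight $w$ is deterministic, so the
merged process is independent of the graph at time $s$. Given both, the
$Z-w$ edges received by the merged vertex are allotted to $1,\dots,s$ by
successive draws from a P\'olya urn. This proves the first claim. It also
shows that $(D_s+\delta,Z_{s-1})$ is the state, after $Z-w$ draws, of a
two-color urn started from $(r,w-r)$.

In such an urn, $\psi(\text{weight of a color})-\psi(\text{total weight})$
is a martingale, because $\psi(x+1)-\psi(x)=1/x$. This
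gives~\eqref{eq:digamma}. The fraction of the second color is a martingale
with a $\mathrm{Beta}(w-r,r)$ limit. Hence $\E_sy=r$, and by Jensen's
inequality
\[
 \E_se^{A/2}=\E_s(Z_{s-1}/Z)^{-w/2}
 \le\frac{\Gamma(w/2-r)\Gamma(w)}{\Gamma(w/2)\Gamma(w-r)}\le C.
\]
Since $y=w(1-e^{-A/w})$, we have $0\le A-y\le A^2/(2w)$. This
gives~\eqref{eq:clockstep}.

For \eqref{eq:kernel}, write $j=m+i$ and now $y=(j+\delta)e^{-\tau}$. The
urn probabilities are
\[
 \PP(D_s=j\mid Z_s)=\frac{\rise ri}{i!}\,
 \frac{\Gamma(w)\Gamma(Z-r)}{\Gamma(w-r)\Gamma(Z)}
 \prod_{l=0}^{i-1}\varrho_l,\qquad
 \varrho_l=1-\frac{w-r-1}{Z-r-1-l},
\]
where $\varrho_l$ is replaced by zero for $l>Z-w$. The Gamma ratio is
$e^{-r\tau}\{1+O(1/s)\}$. For $s\ge s_0$, every $\varrho_l$ lies in
$[0,1-e^{-\tau}/2]$. For $l\le Z/2$, also
$|\varrho_l-(1-e^{-\tau})|\le C(1+le^{-\tau})/Z$. If $i\le Z/2$, replacing
one factor at a time gives
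\[
 \Bigl|\prod_{l<i}\varrho_l-(1-e^{-\tau})^i\Bigr|
 \le Ce^{-y/2}\,y(1+y)/w.
\]
If $i>Z/2$, then $y>w/2$, and both products are at most
$Ce^{-y/2}\le Ce^{-y/8}/s$. Comparison with \eqref{eq:nb}
proves~\eqref{eq:kernel}.
\end{proof}

\begin{lemma}\label{lem:clock}
If $s_0$ is large enough, then for $s_0\le s\le n$,
\[
 \|e^{3p\eta_s}\|_8\le C,\qquad \|\eta_s\|_8\le Cs^{-1/2},\qquad
 \PP(\eta_s>\tfrac12\alpha\log2)\le Ce^{-cs}.
\]
Moreover, $\E(D_v/n^\alpha)^{\pm\gamma}\le C$ for $v\le s_0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:step}, the increment of $\tau-\bar\tau$ from $v$ to $v-1$
has conditional mean $O(v^{-2})$ and is bounded by $C(1+A)/v$. Its
conditional moment generating function at $q$ is therefore at most
$\exp\{C(|q|+q^2)/v^2\}$ for $|q|\le cv$. Since $\tau_n=\bar\tau_n=0$,
\[
 \E e^{q(\tau_s-\bar\tau_s)}\le\exp\{C(|q|+q^2)/s\},\qquad|q|\le cs.
\]
The three bounds follow by taking $|q|$ equal to $24p$, to $\sqrt s$, and
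to a small multiple of $s$.

For $q=\pm\gamma$, the $i$th edge of a vertex $t>\max(v,2)$ multiplies the
conditional mean of $\rise{(D+\delta)}q$ by $1+q/(w_{t-1}+i-1)$, where $D$
is the current degree of $v$. For $v\le s_0$, the product of these factors
is at most $Cn^{q\alpha}$. Also $\rise{(j+\delta)}q\asymp j^q$ for $j\ge m$,
because $\gamma<r$. This proves the last assertion.
\end{proof}

\subsection{Two degrees with a given sum}
If $\tau$ is bounded away from zero and $e^\tau\asymp d$, then
\eqref{eq:nb} gives
\begin{equation}\label{eq:window}
 P_\tau(j)\asymp e_\tau(j)\asymp d^{-r}j^{r-1},\qquad m\le j\le11d.
\end{equation}

\begin{lemma}\label{lem:pair}
Let $D,D'\ge m$ satisfy $\PP(D=j,D'=j')\asymp d^{-2r}(jj')^{r-1}$ for
$m\le j,j'\le11d$. Then $\PP(10d\le D+D'\le11d)\ge c$. For integers
$t\in[10d,11d]$ and real $f=\theta\ell_d+u\iota_d$ with $|\theta|\le1$ and
$|u|\le\pi$,
\[
 \bigl|\E\bigl(e^{\ii\{f(D)+f(D')\}}\mid D+D'=t\bigr)\bigr|
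 \le1-c\epsilon^2 .
\]
This remains true if the conditional law is reweighted by a factor bounded
above and below. Also $\Var\{f(D)+f(D')\mid D+D'=t\}\ge c\epsilon^2$ for
all real $\theta,u$.
\end{lemma}

\begin{proof}
Each such $t$ has probability of order $1/d$, which gives the first claim.
The conditional law of $D$, reweighted or not, gives mass at least $c$ to
each of
\[
 \mathcal I_1=[\max(m,d/2),d],\qquad \mathcal I_2=(d,2d],\qquad
 \mathcal I_3=[4d,5d].
\]
Put $\varphi(j)=f(j)+f(t-j)$, and let $X,X'$ be independent with this law.
Then
\[
 1-|\E e^{\ii\varphi(X)}|^2=\E[1-\cos\{\varphi(X')-\varphi(X)\}].
\]
On $\mathcal I_2\times\mathcal I_3$, the difference
$\varphi(X')-\varphi(X)$ is $\theta$ times a number in
$[\log\frac32,\log3]$. On $\mathcal I_1\times\mathcal I_2$, it is
$u+\theta b$ with $|b|\le\log2$. As $\pi+\log2<2\pi$, the right side is at
least $c\theta^2+c(|u|-|\theta|)_+^2\ge c'\epsilon^2$. The same two events
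give the variance bound.
\end{proof}

\section{Comparison of the two variances}\label{sec:values}
By~\eqref{eq:V},
\[
 p^2(V_+-V)=1-2(1+1/m)\,\E\{(1+R)\one\{R>0\}\}.
\]
The expectation equals
\[
 \frac{\Gamma(2r+p)}{\Gamma(r)\Gamma(r+p)}
 \int_1^\infty(1+p\log x)\,x^{r-1}(1+x)^{-2r-p}\dd x,
\]
which is real-analytic in $\delta>-m$. It is at most
\[
 2\,\E e^{R/2}=\frac{2\,\Gamma(r+p/2)^2}{\Gamma(r)\Gamma(r+p)}.
\]
This bound tends to zero as $\delta\downarrow-m$, because
$\Gamma(r)\to\infty$. It also tends to zero as $\delta\to\infty$: since
$(\log\Gamma)''(x)\ge1/x$, it is at most $2\exp\{-p^2/(4(r+p))\}$. Hence
$V_+>V$ near both ends of $(-m,\infty)$. By analyticity, $\mathcal E_m$ is
finite.

For $m=1$ and $\delta=0$, we have $\PP(G_1/G_3>x)=(1+x)^{-3}$. Thus
$\PP(R>0)=1/8$ and
\[
 \E R_+=2\int_1^\infty\frac{\dd x}{x(1+x)^3}=2\log2-\frac54 .
\]
Substitution in \eqref{eq:V} gives
\[
 V=\frac18,\qquad V_+=\frac32-2\log2=0.1137\ldots<V.
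\]
So $0\notin\mathcal E_1$. Since $V_+>V$ near $\delta=-1$, the set
$\mathcal E_1$ contains a point of $(-1,0)$.

\end{document}
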